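\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newcommand{\MA}{\mathit{MA}}
\newcommand{\Mcb}{\mathit{Mcb}}
\newcommand{\VN}{\mathit{VN}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\Hi}{{\mathfrak H}}
\newcommand{\Ki}{{\mathfrak K}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}

\title{Random translates of multipliers \\ with applications to the Fourier algebra \\ in the multiplier norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

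\begin{document}
\maketitle

\begin{abstract}
Let $\MA(G)$ be the algebra of all multipliers of the Fourier algebra $A(G)$, completely bounded or not. We show that, on a finitely generated group, a random two-sided translate of a multiplier is locally close to an element of the Fourier--Stieltjes algebra $B(G)$ whose norm is, on average, no larger. It follows that, for such groups, $\MA(G)$ has a unique invariant mean, that every multiplier is the sum of an almost periodic element of $B(G)$ and a null function, and that the Cohen--Host theorem holds in $\MA(G)$ up to sets of density zero. For an arbitrary locally compact group, we deduce that the closure of $A(G)$ in $\MA(G)$ is amenable if and only if $G$ has an abelian subgroup of finite index. We also determine the norm one idempotents of $\MA(G)$. This answers the questions on $\MA(G)$ raised by Forrest and Runde.
\end{abstract}

\section*{Introduction}

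Let $G$ be a locally compact group, with Fourier algebra $A(G)$ and Fourier--Stieltjes algebra $B(G)$ (\cite{Eym}). The functions $\phi$ with $\phi A(G)\subset A(G)$ form a Banach algebra $\MA(G)$ under the operator norm $\|\cdot\|_M$. Those that act completely boundedly form the algebra $M_{cb}A(G)$, and the inclusions
\[
  B(G)\subset M_{cb}A(G)\subset \MA(G)
\]
are contractive. The closures of $A(G)$ in the last two algebras are denoted by $A_{\Mcb}(G)$ and $A_M(G)$.

The elements of $B(G)$ are the coefficients of unitary representations. By Gilbert's theorem (see \cite{Jol}), those of $M_{cb}A(G)$ are the continuous $\phi$ such that $\phi(ab)=\langle\xi(b),\eta(a)\rangle$ for bounded Hilbert space valued maps $\xi$ and $\eta$. In particular, they are weakly almost periodic, and so have an invariant mean (\cite{HKL}) and an almost periodic part (\cite{Ebe}). No such description is available for $\MA(G)$, which can be strictly larger (\cite{Boz1}). On the free group with generators $x_1,x_2,\ldots$, for instance, every bounded function supported on the words of length two is a multiplier (\cite{Haa}), although the indicator function of $\{x_ix_j:i<j\}$ is not even weakly almost periodic.

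B.\ E.\ Forrest and V.\ Runde proved that $A(G)$ is an amenable Banach algebra precisely when $G$ is \emph{almost abelian}, that is, has an abelian subgroup of finite index (\cite{FR1}). In \cite{FR2}, they identified the norm one idempotents of $M_{cb}A(G)$ and concluded that $A_{\Mcb}(G)$ is $1$-amenable only for abelian $G$. They regarded the amenability of $A_M(G)$ as the more natural and the less tractable problem, and left the following questions open. For which $G$ is $A_M(G)$ amenable, or even $1$-amenable? Does amenability of $A_M(G)$ make the indicator function of the anti-diagonal a $cb$-multiplier of the discrete group $G\times G$? Can $\MA(G)$ have more norm one idempotents than $M_{cb}A(G)$? The later work known to us concerns the completely bounded case. Idempotents of small norm are studied in \cite{MP}, idempotent Schur multipliers are characterized in \cite{BGHJN}, and the amenability of $A_{\Mcb}(G)$ is the subject of the preprint \cite{Run2}.

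Our main result, Theorem \ref{main}, is a substitute for Gilbert's theorem that holds for all multipliers. Let $G$ be finitely generated, and let $a$ and $b$ be the positions of two long independent random walks on $G$. Then, for $\|\phi\|_M\le1$ and $g$ in a given finite set,
\[
  \phi(agb)\approx\langle\pi(g)\xi(b),\eta(a)\rangle,
\]
where $\pi$ is a unitary representation and $\xi$ and $\eta$ have mean square norm at most one. The error is small in mean square, uniformly in $\phi$. In Section 4, we derive from this the invariant mean on $\MA(G)$, the almost periodic part of a multiplier, and a description of all idempotent multipliers up to null sets. In Section 5, we show for every locally compact $G$ that $A_M(G)$ is amenable if and only if $G$ is almost abelian, and we answer the question on the anti-diagonal. The question on norm one idempotents is much easier and is dealt with in Section 1.

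The proof rests on the observation that a multiplier acts approximately on a free semicircular system as soon as $G$ is finitely generated and not almost abelian. The group need not contain a free subgroup and may satisfy a law. The reason is that Gaussian moments only see words in which every letter occurs twice. The mechanism that suppresses crossing pairings is familiar from Voiculescu's random matrix model (\cite{VDN}) and Speicher's central limit theorem (\cite{Spe}). The idea of finding freeness asymptotically in an arbitrary $\mathrm{II}_1$ factor is Popa's (\cite{Pop}). The elementary random walk estimates we need are of the kind used by Tointon to study commuting probabilities (\cite{Toi}).

\section{The norm one idempotents of $\MA(G)$}

We recall some facts from \cite{Eym} and \cite[Section 1]{dCH}. A function $\phi$ is a multiplier if and only if $\lambda(g)\mapsto\phi(g)\lambda(g)$ extends to a normal operator $m_\phi$ on the group von Neumann algebra $\VN(G)$, and then $\|m_\phi\|=\|\phi\|_M\ge\|\phi\|_\infty$. Translations, complex conjugation, and the map $\phi\mapsto\check\phi$, where $\check\phi(g):=\phi(g^{-1})$, are isometries of $\MA(G)$. If $G$ is amenable, then $\MA(G)=B(G)$ isometrically.

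Suppose that $G$ is discrete. Then boundedness and the norm of $m_\phi$ can be tested on $C^*_r(G)$. By duality and interpolation, $m_\phi$ has norm at most $\|\phi\|_M$ on each of the tracial spaces $L^p(\VN(G))$. The balls of $B(G)$ are closed under pointwise limits, and for a subgroup $H$, extension by zero embeds $B(H)$ isometrically into $B(G)$.

The first lemma lets us forget the topology. We write $G_d$ for $G$ made discrete.

\begin{lemma}\label{restrict}
Let $G$ be a locally compact group, and let $H$ be a subgroup of $G_d$. Then restriction is a contraction from $\MA(G)$ into $\MA(H)$.
\end{lemma}

\begin{proof}
Let $\mathfrak C\subset\VN(G)$ be the $C^*$-algebra generated by $\lambda(H)$. The vector states given by the normalized indicator functions of small neighborhoods of $e$ converge on $\mathfrak C$ to a state $\tau$ with $\tau(\lambda(h))=0$ for $h\ne e$. Its GNS representation maps $\mathfrak C$ onto $C^*_r(H)$. The kernel consists of those $T$ with $\tau(T\lambda(h)^*)=0$ for all $h\in H$. For $\phi\in\MA(G)$, the operator $m_\phi$ preserves $\mathfrak C$ and this kernel. It thus induces an operator of norm at most $\|\phi\|_M$ on $C^*_r(H)$.
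\end{proof}

The next proof uses the Jordan multiplicative domain of a positive map; compare \cite{ES}.

\begin{theorem}\label{normone}
For a subset $E$ of a locally compact group $G$, the following are equivalent:
\begin{items}
\item $\chi_E\in\MA(G)$ and $\|\chi_E\|_M=1$;
\item $E=xH$ for some $x\in G$ and some open subgroup $H$.
\end{items}
\end{theorem}

\begin{proof}
(ii) $\Longrightarrow$ (i) holds because $\chi_H$ is continuous and positive definite.

(i) $\Longrightarrow$ (ii): Multipliers are continuous, so $E$ is open. After a translation, $e\in E$. Then $P:=m_{\chi_E}$ is a unital contraction and hence positive. With $S\circ T:=ST+TS$, put
\[
  Q(S,T):=P(S^*\circ T)-P(S)^*\circ P(T).
\]
Kadison's inequality, applied to the real and imaginary parts of $T$, gives $Q(T,T)\ge0$. For $g\in E$, we have $Q(\lambda(g),\lambda(g))=0$. Composing with states and using the Cauchy--Schwarz inequality, we get $Q(\lambda(g),T)=0$ for all $T$. For $T=\lambda(h)$ with $h\in E$, this reads
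\[
  \chi_E(g^{-1}h)\lambda(g^{-1}h)+\chi_E(hg^{-1})\lambda(hg^{-1})=\lambda(g^{-1}h)+\lambda(hg^{-1}).
\]
Therefore $g^{-1}h\in E$.
\end{proof}

\section{Multipliers and free semicircular systems}

From now on, all measures on discrete groups are finitely supported probability measures. We write $\sigma(\phi)$ for $\int\phi\,d\sigma$ and $\sigma^n$ for convolution powers. A \emph{step distribution} on a finitely generated group $G$ is a symmetric measure $\nu$ with $\nu(e)\ge\frac12$ whose support generates $G$. For any measure $\sigma$, set
\[
  \kappa(\sigma):=\sup\{\sigma(gH):g\in G,\ H\le G,\ [G:H]=\infty\}.
\]
A right coset is a left coset of a conjugate subgroup. Hence $\kappa(\check\sigma)=\kappa(\sigma)$, and $\kappa(\alpha*\sigma*\beta)\le\kappa(\sigma)$ for all measures $\alpha$ and $\beta$.

\emph{Throughout this section, $G$ is finitely generated and not almost abelian.}

\begin{lemma}\label{walk}
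For every step distribution $\nu$, we have $\|\nu^{n+1}-\nu^n\|_{\ell^1}\to0$ and $\kappa(\nu^n)\to0$.
\end{lemma}

\begin{proof}
Write $\nu=\frac12(\delta_e+\nu')$ and expand. Then $\|\nu^{n+1}-\nu^n\|_{\ell^1}$ is at most the $\ell^1$-distance between the binomial distributions with parameters $(n+1,\frac12)$ and $(n,\frac12)$, which tends to zero. This part holds in every group.

Let $[G:H]=\infty$, and let $P$ be the action of $\nu$ on $\ell^2(G/H)$, so that $0\le P\le1$. The function $f:=P^n\delta_H$ satisfies $f(gH)=\nu^n(gH)$ and
\[
  \sum_{s,y}\nu(s)|f(sy)-f(y)|^2=2\langle(1-P)P^{2n}\delta_H,\delta_H\rangle\le\frac1n.
\]
Thus $f$ changes by at most $(cn)^{-1/2}$ along an edge of the Schreier graph, where $c$ is the least positive value of $\nu$. The graph is infinite and connected, so each ball of radius $r$ has at least $r$ vertices. As $\sum f=1$, we get $f\le\frac1r+r(cn)^{-1/2}$ for every $r\in\mathbb N$. This bound does not depend on $H$.
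\end{proof}

\begin{lemma}\label{words}
Let $x_1,\ldots,x_r$ be independent random elements of $G$ whose laws satisfy $\kappa\le\eps$. Let $w$ be a word containing each of $x_i$ and $x_i^{-1}$ exactly once, and suppose that the resulting pairing of its positions has a crossing. Then $w=e$ with probability at most $2\eps$.
\end{lemma}

\begin{proof}
The elements whose centralizer has finite index form a subgroup $Z$. If $Z$ had finite index, it would be finitely generated, and its center would have finite index in $G$. So $[G:Z]=\infty$.

Cancel adjacent pairs in $w$ as long as possible; a crossing survives. Among the remaining pairs, choose one at minimal distance, and write $w=p\,yzy^{-1}q$ with $y=x_i^{\pm1}$. The word $z$ is non-empty, and by minimality no variable occurs twice in it. Conditioning on all but one of its variables shows that $z\in Z$ with probability at most $\eps$. Now condition on all variables but $y$, and assume that $z\notin Z$. The solutions $y$ of $yzy^{-1}=p^{-1}q^{-1}$ lie in one coset of the centralizer of $z$, which has probability at most $\eps$.
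\end{proof}

We now describe the free model; see \cite{VDN}, \cite{BS}, and \cite{EP} for the standard facts about it. Let $J$ be a finite set of \emph{colors} with an involution $j\mapsto\bar\jmath$. For $j\in J$, let $\sigma_j$ be a measure on $G$, with $\sigma_{\bar\jmath}=\check\sigma_j$. Give the finite set $\Sigma:=\{(j,g):\sigma_j(g)>0\}$ the weights $\omega(j,g):=\sigma_j(g)$ and the weight preserving involution $\overline{(j,g)}:=(\bar\jmath,g^{-1})$.

On the full Fock space $\bigoplus_{n\ge0}L^2(\Sigma^n)$, let $\ell_s$ be the left creation operator of the indicator function of $s\in\Sigma$. The vacuum state $\tau$ is a faithful trace on the von Neumann algebra generated by the operators $\ell_s+\ell_{\bar s}^*$. We write $\|\cdot\|_p$ for the associated $L^p$-norms. The $^*$-algebra generated by these operators is spanned by the Wick products
\[
  W(F):=\sum_{k=0}^n\ \sum_{s_1,\ldots,s_n}F(s_1,\ldots,s_n)\,\ell_{s_1}\cdots\ell_{s_k}\ell^*_{\bar s_{k+1}}\cdots\ell^*_{\bar s_n}\qquad(F\colon\Sigma^n\to\mathbb C),
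\]
and $W(F)$ maps the vacuum vector to $F$. We use four properties.
\begin{enumerate}[\rm (W1)]
\item For kernels $F$ on $\Sigma^n$ and $F'$ on $\Sigma^{n'}$, we have $W(F)^*W(F')=\sum_{k\le\min(n,n')}W(F_k)$, where
\[
  F_k(\bar s_n,\ldots,\bar s_{k+1},t_{k+1},\ldots,t_{n'})=\int_{\Sigma^k}\overline{F(u,s_{k+1},\ldots,s_n)}\,F'(u,t_{k+1},\ldots,t_{n'})\,du.
\]
\item The moment $\tau(W(F_1)\cdots W(F_p))$ is a sum over those non-crossing pairings of the variables of $F_1\otimes\cdots\otimes F_p$ that never pair two variables of the same $F_i$. Each summand is obtained by setting paired variables equal to $s$ and $\bar s$ and integrating.
\item Let $\|F\|_{(k)}$ be the norm of $F$ as an integral operator from $L^2(\Sigma^{n-k})$ to $L^2(\Sigma^k)$. Then $\|W(F)\|\le\sum_{k=0}^n\|F\|_{(k)}$. This is the Haagerup--Bo\.zejko inequality (\cite{Haa}, \cite{Boz2}). It holds because the $\omega(s)^{-1/2}\ell_s$ are isometries with orthogonal ranges.
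\item Let $c_j$ be the Wick product of the indicator function of the color $j$. It is a standard semicircular element if $j=\bar\jmath$, and a standard circular element otherwise. Different pairs $\{j,\bar\jmath\}$ give $^*$-free elements. The trace preserving conditional expectation $\cE$ onto the algebra generated by the $c_j$ averages a kernel over its group variables, separately for each sequence of colors.
\end{enumerate}

A function $\phi$ on $G$ acts linearly on sums of Wick products by
\[
  \phi\cdot W(F):=W(\Phi F),\qquad\Phi\bigl((j_1,g_1),\ldots,(j_n,g_n)\bigr):=\phi(g_1\cdots g_n).
\]

\begin{proposition}\label{transfer}
Let $p$ be an even positive integer, and let $T=\sum_{n\le d}W(F_n)$, where $F_n$ is a kernel on $\Sigma^n$ with $\|F_n\|_\infty\le R$. If $\|\phi\|_M\le1$, then
\[
  \|\phi\cdot T\|_p^p\le\|T\|_p^p+C\max_{j\in J}\kappa(\sigma_j),
\]
where $C$ depends only on $p$, $d$, $R$, and $|J|$.
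\end{proposition}

\begin{proof}
Let $(\gamma_s)_{s\in\Sigma}$ be a centered, jointly Gaussian family of complex random variables with $\overline{\gamma_s}=\gamma_{\bar s}$ and $\mathbb E\gamma_s\gamma_t=\omega(s)\delta_{t,\bar s}$. Using classical Wick products, and writing $s_i=(j_i,g_i)$, define the random element
\[
  X:=\sum_{n\le d}\ \sum_{s_1,\ldots,s_n}F_n(s_1,\ldots,s_n)\,{:}\gamma_{s_1}\cdots\gamma_{s_n}{:}\;\lambda(g_1\cdots g_n)\in\VN(G).
\]
Expand $\mathbb E\|X\|_p^p$, the expected trace of $(X^*X)^{p/2}$, by the diagram formula for moments of Wick products (\cite[Theorem 3.12]{Jan}). The result differs from the expansion (W2) of $\|T\|_p^p$ in two ways. Crossing pairings are allowed, and each integrand is multiplied by the indicator of the event that the product of all group variables is $e$.

For a non-crossing pairing, this event is certain. For a crossing pairing and a fixed choice of colors, Lemma \ref{words} bounds the modulus of the integral by $2R^p\max_j\kappa(\sigma_j)$. Hence $\mathbb E\|X\|_p^p$ and $\|T\|_p^p$ differ by at most $\frac C2\max_j\kappa(\sigma_j)$, with $C$ as in the statement. The random element associated with $\phi\cdot T$ is $m_\phi X$, and the same estimate applies to it because $\|\phi\|_\infty\le1$. Finally, $\|m_\phi X\|_p\le\|X\|_p$ at every point of the probability space.
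\end{proof}

\section{Random translates of multipliers}

\begin{theorem}\label{main}
Let $\nu$ be a step distribution on a finitely generated group $G$, let $S\subset G$ be finite, and let $\eps>0$. Then there is $n\in\mathbb N$ with the following property. Let $\|\phi\|_M\le1$, and let $\alpha=\alpha'*\nu^n$ and $\beta=\nu^n*\beta'$ for arbitrary measures $\alpha'$ and $\beta'$. Then there are a unitary representation $\pi$ of $G$ on a Hilbert space $\Hi$ and maps $\xi,\eta\colon G\to\Hi$ such that
\[
  \int\|\xi\|^2\,d\beta\le1,\qquad\int\|\eta\|^2\,d\alpha\le1,
\]
and
\[
  \iint\bigl|\phi(agb)-\langle\pi(g)\xi(b),\eta(a)\rangle\bigr|^2\,d\alpha(a)\,d\beta(b)\le\eps^2\qquad(g\in S).
\]
\end{theorem}

If $G$ is almost abelian, this is trivial because $\MA(G)=B(G)$ isometrically. So suppose that $G$ is not almost abelian and that the theorem fails. For each $n$, choose a counterexample $(\phi_n,\alpha_n,\beta_n)$. In this section, $\lim_n$ denotes the limit along a fixed free ultrafilter $\cU$ on $\mathbb N$.

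By Lemma \ref{walk}, we have for each fixed $r$ that
\begin{equation}\label{stat}
  \|\alpha_n*\nu^r-\alpha_n\|_{\ell^1}\to0\qquad\text{and}\qquad\|\nu^r*\beta_n-\beta_n\|_{\ell^1}\to0.
\end{equation}
For $g\in G$, choose $r(g)\ge0$ and $C_g<\infty$ such that $\delta_g\le C_g\nu^{r(g)}$, taking $r(e)=0$ and $C_e=1$. For uniformly bounded functions $f_n\ge0$ on $G$, it follows that
\begin{equation}\label{contig}
  \lim_n\int f_n(gb)\,d\beta_n(b)\le C_g\lim_n\int f_n\,d\beta_n.
\end{equation}

Let $A_n(g)\colon L^2(\beta_n)\to L^2(\alpha_n)$ be the integral operator with kernel $\phi_n(agb)$. Its Hilbert--Schmidt norm $\|A_n(g)\|_{\HS}$ is at most one. Put $D_n:=A_n(e)A_n(e)^*$. Let $A(g)$ and $D$ be the ultraproducts of these operators, acting between the ultraproduct Hilbert spaces.

We test the $\phi_n$ on two kinds of elements of the free model. Long products of almost unitary elements produce the representation $\pi$, and Chebyshev polynomials produce the norm bound.

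\begin{lemma}\label{invariance}
For $g,h\in G$, we have $A(g)^*A(h)=A(e)^*A(g^{-1}h)$ and $A(g)A(g)^*=D$.
\end{lemma}

\begin{proof}
For $b,b'\in G$, set
\[
  K_n(b,b'):=\int\overline{\phi_n(ab)}\phi_n(ab')\,d\alpha_n(a).
\]
Then $A_n(g)^*A_n(h)$ has the kernel $K_n(gb,hb')$. Let $\cK(g,h)$ be the class of this sequence of kernels in the ultraproduct of the spaces $L^2(\beta_n\times\beta_n)$. Applying (\ref{contig}) in both variables gives
\begin{equation}\label{shift}
  \|\cK(gu,hv)-\cK(g'u,h'v)\|^2\le C_uC_v\|\cK(g,h)-\cK(g',h')\|^2.
\end{equation}
Put $\Delta(x):=\|\cK(e,x)-\cK(x^{-1},e)\|^2$. We first claim that
\begin{equation}\label{claim}
  \nu^m(\Delta)\to0\qquad(m\to\infty).
\end{equation}

Fix $L,m\in\mathbb N$, and let $\theta:=L^{-1/4}$. Take self-conjugate colors $1,\ldots,L$, each with the measure $\nu^m$. Take four more colors $0,\bar0,\infty,\bar\infty$ with $\sigma_0=\alpha_n$ and $\sigma_\infty=\beta_n$. For $n\ge m$, all these measures satisfy $\kappa\le\kappa(\nu^m)$. Consider
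\[
  T:=c_0(1+i\theta c_1)\cdots(1+i\theta c_L)c_\infty.
\]
Its kernel has the constant value $(i\theta)^{|P|}$ on the color sequence $(0,P,\infty)$, for each set $P\subset\{1,\ldots,L\}$ listed in increasing order, and it vanishes elsewhere.

If $y$ and $z$ are $^*$-free with $\|y\|_2=\|z\|_2=1$, then $\|yz\|_4^4=\|y\|_4^4+\|z\|_4^4-1$. This follows by centering the factors in $\tau(y^*y\,zz^*\,y^*y\,zz^*)$. Since $\|c_j\|_4^4=2$ for all colors, and $\|1+i\theta c_j\|_4^4=(1+\theta^2)^2+\theta^4$ for $1\le j\le L$, we get
\begin{equation}\label{upper}
  \|T\|_4^4=(1+\theta^2)^{2L-2}\bigl(3(1+\theta^2)^2+L\theta^4\bigr)\le13(1+\theta^2)^{2L-2}.
\end{equation}

Let $Y:=\phi_n\cdot T$. We estimate $\|Y\|_4^4=\|Y^*Y\|_2^2$ from below. Fix $j\in\{1,\ldots,L\}$ and $I,I'\subset\{j+1,\ldots,L\}$. Consider the kernel of $Y^*Y$ on the color sequence
\[
  (\bar\infty,\ I\text{ in decreasing order},\ j,\ I'\text{ in increasing order},\ \infty).
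\]
Denote by $b^{-1},u^{-1},x,v,b'$ the products of the group variables in these five blocks. In (W1), this sequence arises from $(0,P,\infty)$ and $(0,P',\infty)$ by contracting a common initial segment $(0,N)$, where $N\subset\{1,\ldots,j-1\}$. For each $N$ there are exactly two possibilities:
\[
  (P,P')=(N\cup I,\ N\cup\{j\}\cup I')\quad\text{or}\quad(P,P')=(N\cup\{j\}\cup I,\ N\cup I').
\]
The color $j$ contributes the factor $i\theta$ in the first case and $-i\theta$ in the second. The product of the contracted variables has the law $\alpha_n*\nu^{m|N|}$, which may be replaced by $\alpha_n$ because of (\ref{stat}). Moreover, $\sum_N\theta^{2|N|}=(1+\theta^2)^{j-1}$. Up to an error that tends to zero uniformly as $n\to\infty$, the kernel therefore equals
\[
  i\theta(-i\theta)^{|I|}(i\theta)^{|I'|}(1+\theta^2)^{j-1}\bigl(K_n(ub,xvb')-K_n(x^{-1}ub,vb')\bigr).
\]
By (\ref{stat}) again, the laws of $ub$ and $vb'$ may be replaced by $\beta_n$. The squared $L^2$-norm of the kernel thus has the limit
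\[
  \theta^{2+2|I|+2|I'|}(1+\theta^2)^{2j-2}\,\nu^m(\Delta).
\]
Different triples $(j,I,I')$ give different color sequences and hence orthogonal vectors. Summing over all of them, we obtain
\[
  \lim_n\|Y\|_4^4\ge L\theta^2(1+\theta^2)^{2L-2}\,\nu^m(\Delta).
\]
Together with (\ref{upper}) and Proposition \ref{transfer}, this gives $\sqrt L\,\nu^m(\Delta)\le13+C\kappa(\nu^m)$, where $C$ depends only on $L$. Letting first $m$ and then $L$ tend to infinity proves (\ref{claim}).

Now fix $s\in G$. By (\ref{stat}) and the symmetry of $\nu$,
\[
  \Delta(s)=\int\|\cK(x^{-1},s)-\cK(s^{-1}x^{-1},e)\|^2\,d\nu^m(x).
\]
Compare both terms with $\cK(e,xs)$. By (\ref{shift}), the integrand is at most $2C_s\Delta(x)+2\Delta(xs)$. Hence
\[
  \Delta(s)\le2C_s\bigl(\nu^m(\Delta)+\nu^{m+r(s)}(\Delta)\bigr),
\]
and (\ref{claim}) yields $\Delta(s)=0$. By (\ref{shift}), we have $\cK(u,sv)=\cK(s^{-1}u,v)$ for all $s,u,v\in G$. The choice $s=u=g$ and $v=g^{-1}h$ gives the first identity.

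Apply that identity to the triples $(\overline{\check\phi_n},\check\beta_n,\check\alpha_n)$, which are of the same form. This replaces $A(g)$ by $A(g^{-1})^*$, and the case $g=h$ gives the second identity.
\end{proof}

\begin{lemma}\label{tracelem}
Let $q$ be a real polynomial with $\sqrt t\,|q(t)|\le1$ for $t\in[0,1]$. Then $\lim_n\tr(q(D_n)D_n)\le1$.
\end{lemma}

\begin{proof}
Denote the limit by $\Lambda$. Put $B_n(g):=q(D_n)A_n(g)$. Its kernel is bounded by $R$, the sum of the moduli of the coefficients of $q$. By Lemma \ref{invariance},
\[
  \lim_n\|B_n(g)\|^2=\|q(D)Dq(D)\|\le1\qquad(g\in G).
\]
Fix $r,m\in\mathbb N$, and use the colors of the preceding proof with $L=1$. Let $F$ be the kernel supported on the color sequence $(0,1,\ldots,1,\infty)$, with $r$ ones, that is given by
\[
  F(a,x_1,\ldots,x_r,b):=\overline{B_n(x_1\cdots x_r)(a,b)}.
\]
For $1\le k\le r+1$, the integral operator defining $\|\overline F\|_{(k)}$ has the operator valued kernel $B_n(uv)$. Here $u=x_1\cdots x_{k-1}$ and $v=x_k\cdots x_r$, and the variables range over finite probability spaces that do not depend on $n$. Its norm is at most $\max_{u,v}\|B_n(uv)\|$. For $k=0$ and $k=r+2$, we have $\|F\|_{(k)}\le R$. By (W3), therefore,
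\[
  \lim_n\|W(F)\|\le r+1+2R.
\]

Let $U_r$ be the monic Chebyshev polynomial of the second kind on $[-2,2]$. The Wick product of the constant kernel $1$ on our color sequence is $V:=c_0U_r(c_1)c_\infty$. By (W4), $\cE(\phi_n\cdot W(F))=\Lambda_nV$, where
\[
  \Lambda_n=\tr\Bigl(q(D_n)\int A_n(g)A_n(g)^*\,d\nu^{mr}(g)\Bigr).
\]
For $b\in G$, consider the positive rank one operator of the vector $\phi_n(\cdot\,b)\in L^2(\alpha_n)$; its trace is at most one. The last integral is the average of these operators over $\nu^{mr}*\beta_n$, and $D_n$ is their average over $\beta_n$. Hence $\lim_n\Lambda_n=\Lambda$ by (\ref{stat}). As $\cE$ is contractive on $L^p$, Proposition \ref{transfer} gives
\[
  |\Lambda|^p\|V\|_p^p\le(r+1+2R)^p+C\kappa(\nu^m)
\]
for even $p$, where neither $C$ nor $\|V\|_p$ depends on $m$. Let $m\to\infty$ and then $p\to\infty$ to get $|\Lambda|\,\|V\|\le r+1+2R$.

Let $e_j$ be the indicator function of the color $j$. For $\zeta$ and $\zeta'$ in the Fock space over $\mathbb Ce_1$, we have
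\[
  \langle V(e_{\bar\infty}\otimes\zeta),e_0\otimes\zeta'\rangle=\langle U_r(c_1)\zeta,\zeta'\rangle.
\]
So $\|V\|\ge U_r(2)=r+1$. Letting $r\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the first identity of Lemma \ref{invariance}, the formula $\pi_0(g)A(h)\zeta:=A(gh)\zeta$ defines a unitary representation on the closed span of the ranges of the $A(h)$. By the second identity, $\pi_0$ commutes with $D$.

Let $s_{n,1}\ge s_{n,2}\ge\cdots$ be the singular values of $A_n(e)$, continued by zeros, and put $s_i:=\lim_ns_{n,i}$. Choose $\delta\in(0,1)$, different from all $s_i$, such that $C_g\delta<\eps^2$ for $g\in S$. The function $1/\max(\sqrt t,\delta)$ is a uniform limit on $[0,1]$ of polynomials as in Lemma \ref{tracelem}, and $\tr D_n\le1$. Hence
\begin{equation}\label{sing}
  \lim_n\sum_i\frac{s_{n,i}^2}{\max(s_{n,i},\delta)}\le1.
\end{equation}
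Let $P_n$ be the spectral projection of $D_n$ for $(\delta^2,1]$. Its rank is at most $\delta^{-2}$, and so equals a fixed number $d$ for $\cU$-almost all $n$. From (\ref{sing}), we read off that
\[
  s_1+\cdots+s_d\le1\qquad\text{and}\qquad\lim_n\|(1-P_n)A_n(e)\|_{\HS}^2\le\delta.
\]
Applying (\ref{contig}) to $f_n(b)=\|(1-P_n)\phi_n(\cdot\,b)\|^2$, we obtain
\begin{equation}\label{tail}
  \lim_n\|(1-P_n)A_n(g)\|_{\HS}^2\le C_g\delta<\eps^2\qquad(g\in S).
\end{equation}

Take a singular value decomposition $P_nA_n(e)=\sum_{i\le d}s_{n,i}\langle\cdot,z_{n,i}\rangle y_{n,i}$. By the choice of $\delta$, the ultraproduct $P$ of the $P_n$ is the spectral projection of $D$ for $(\delta^2,1]$. It therefore commutes with $\pi_0$. Its range has the orthonormal basis $y_i:=(y_{n,i})_{\cU}$, where $i\le d$. Let $\pi(g)$ be the matrix of $\pi_0(g)$ in this basis. It commutes with $\operatorname{diag}(s_1,\ldots,s_d)$. Since $PA(g)=\pi_0(g)PA(e)$, the operators
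\[
  P_nA_n(g)-\sum_{i,j\le d}\sqrt{s_is_j}\,\pi(g)_{ij}\langle\cdot,z_{n,j}\rangle y_{n,i}
\]
tend to zero in norm along $\cU$. They have rank at most $d$, so the same holds for the Hilbert--Schmidt norm. Set
\[
  \xi(b):=\bigl(\sqrt{s_j}\,\overline{z_{n,j}(b)}\bigr)_{j\le d}\qquad\text{and}\qquad\eta(a):=\bigl(\sqrt{s_i}\,\overline{y_{n,i}(a)}\bigr)_{i\le d},
\]
extended by zero off the supports of $\beta_n$ and $\alpha_n$. Then $\int\|\xi\|^2d\beta_n=\int\|\eta\|^2d\alpha_n=s_1+\cdots+s_d\le1$. By (\ref{tail}), the triple $(\phi_n,\alpha_n,\beta_n)$ satisfies the conclusion of the theorem for $\cU$-almost all $n$. This is a contradiction.
\end{proof}

\section{The invariant mean on $\MA(G)$ and idempotents of arbitrary norm}

A \emph{mean} on $\MA(G)$ is a linear functional $\mathsf m$ with $\mathsf m(1)=1$ and $|\mathsf m(\phi)|\le\|\phi\|_\infty$. We use the mean ergodic theorem in the following form: if $\pi$ is a unitary representation and $\nu$ a step distribution, then $\pi(\nu)^n$ converges strongly to the projection onto the invariant vectors.

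\begin{theorem}\label{meanthm}
Let $\nu$ be a step distribution on a finitely generated group $G$. Then $\mathsf m(\phi):=\lim_{n\to\infty}\nu^n(\phi)$ exists for every $\phi\in\MA(G)$, and
\begin{equation}\label{uniform}
  \sup_{g\in G}\bigl|(\delta_g*\nu^n)(\phi)-\mathsf m(\phi)\bigr|\to0.
\end{equation}
Moreover, $\mathsf m$ is the only left invariant and the only right invariant mean on $\MA(G)$.
\end{theorem}

\begin{proof}
It is enough to prove that the limit exists, is two-sided invariant, and satisfies (\ref{uniform}). Indeed, (\ref{uniform}) forces every right invariant mean to equal $\mathsf m$, and passing to $\check\phi$ takes care of left invariant means. For almost abelian $G$, all this follows from the mean ergodic theorem. Suppose then that $G$ is not almost abelian, and let $\|\phi\|_M\le1$.

\emph{Step 1: A double limit property.} Let $\alpha_i=\delta_{g_i}*\nu^{k_i}$ and $\beta_j=\nu^{l_j}$ with $k_i,l_j\to\infty$. We claim that
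\[
  p:=\lim_j\lim_i(\alpha_i*\beta_j)(\phi)\qquad\text{and}\qquad q:=\lim_i\lim_j(\alpha_i*\beta_j)(\phi)
\]
are equal whenever both exist.

Let $M_N$ be the $N\times N$ matrix with entries $p$ below the diagonal and $q$ elsewhere, and let $\eps>0$. Choosing $i_1,j_1,\ldots,i_N,j_N$ successively large, we make the matrix $M:=[(\alpha_{i_s}*\beta_{j_t})(\phi)]_{s,t}$ entrywise $\eps$-close to $M_N$. We may also assume that Theorem \ref{main}, with $S=\{e\}$, applies to $\alpha=\frac1N\sum_s\alpha_{i_s}$ and $\beta=\frac1N\sum_t\beta_{j_t}$. Put $\xi_t:=\int\xi\,d\beta_{j_t}$ and $\eta_s:=\int\eta\,d\alpha_{i_s}$. By Jensen's inequality, $\sum_t\|\xi_t\|^2\le N$, $\sum_s\|\eta_s\|^2\le N$, and
\[
  \bigl\|M-[\langle\xi_t,\eta_s\rangle]_{s,t}\bigr\|_{\HS}\le N\eps.
\]
As $\eps$ is arbitrary, $M_N$ has trace norm at most $N$. But the triangular matrix of ones has trace norm of order $N\log N$. So $p=q$.

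By Lemma \ref{walk}, $\|\alpha_i*\beta_j-\alpha_i\|_{\ell^1}\to0$ as $i\to\infty$. For $g_i=e$, the claim thus says that any two cluster points of $(\nu^n(\phi))_n$ agree. Hence $\mathsf m(\phi)$ exists.

\emph{Step 2: Invariance in the middle.} We claim that
\begin{equation}\label{middle}
  \sup_{\|\psi\|_M\le1}\bigl|(\nu^n*\delta_g*\nu^n)(\psi)-\nu^{2n}(\psi)\bigr|\to0\qquad(g\in G).
\end{equation}
Let $\|\psi_n\|_M\le1$, and let $h(g)$ be the limit of $(\nu^n*\delta_g*\nu^n)(\psi_n)$ along a free ultrafilter. By Theorem \ref{main}, $h$ is a pointwise limit of elements of the unit ball of $B(G)$, so $h\in B(G)$. By Lemma \ref{walk}, $\int h(xg)\,d\nu(x)=h(g)$ for all $g$. By the mean ergodic theorem, $h$ is constant. This proves (\ref{middle}).

\emph{Step 3: Invariance at the ends.} Put $f(a,b):=\mathsf m(\phi(a\cdot b))$. Fix $g\in G$, and let $g_1:=g$ and $g_2:=e$. Take two self-conjugate colors with $\sigma_j=\delta_{g_j}*\nu^n*\delta_{g_j^{-1}}$. The map $T\mapsto\cE(\phi\cdot T)$ acts on the polynomials in the free semicircular elements $c_1$ and $c_2$. It multiplies the Wick product with colors $(j_1,\ldots,j_r)$, where $r\ge1$, by $(\sigma_{j_1}*\cdots*\sigma_{j_r})(\phi)$. Applying (\ref{middle}) to two-sided translates of $\phi$, we can remove the inner point masses from this convolution one at a time. The number therefore tends to $f(g_{j_1},g_{j_r}^{-1})$ as $n\to\infty$.

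By Proposition \ref{transfer}, the limiting map $\Theta$ is contractive for $\|\cdot\|_p$ for all even $p$. It is thus contractive for the operator norm and extends to $C^*(c_1,c_2)$. Choose unitaries $u_j\in C^*(c_j)$ of trace zero. Then $u:=u_1u_2$ is a Haar unitary. For $k\ge1$, the power $u^k$ lies in the $L^2$-closed span of the Wick products that begin with color $1$ and end with color $2$. For $u^{-k}$, the colors are reversed. Hence
\[
  \Theta(u^k)=f(g,e)u^k\qquad\text{and}\qquad\Theta(u^{-k})=f(e,g^{-1})u^{-k}.
\]
The Riesz projection is unbounded on $C(\mathbb T)$, so $f(g,e)=f(e,g^{-1})$.

Applied to the translates of $\phi$, this gives $f(ag,b)=f(a,g^{-1}b)$ for all $a,b,g\in G$. Consequently,
\[
  f(agh,b)=f(ag,h^{-1}b)=f(a,g^{-1}h^{-1}b)=f(ahg,b).
\]
So $f(\cdot,b)$ factors through the abelianization of $G$. It is bounded and satisfies $\int f(ax,b)\,d\nu(x)=f(a,b)$. By the Choquet--Deny theorem, it is constant. Since $f(a,b)=f(ab^{-1},e)$, the function $f$ is constant, which means that $\mathsf m$ is two-sided invariant.

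Finally, suppose that $(\delta_{g_i}*\nu^{k_i})(\phi)\to p$ for some sequences $(g_i)_i$ and $k_i\to\infty$. Step 1 with $\beta_j=\nu^j$ and the invariance of $\mathsf m$ show that $p=\mathsf m(\phi)$. This proves (\ref{uniform}).
\end{proof}

\begin{remark}
The map $\Theta$ is a relative of the free Hilbert transforms of Mei and Ricard (\cite{MR}). By their theorem, the indicator function of the words in a free group that begin with a given letter is a multiplier of $L^p$ for $1<p<\infty$. So Theorem \ref{meanthm} has no analog for finite $p$.
\end{remark}

We can now extend Eberlein's decomposition (\cite{Ebe}) to multipliers that are not weakly almost periodic.

\begin{theorem}\label{eberlein}
Let $G$ be a finitely generated group, and let $\phi\in\MA(G)$. Then there is a unique almost periodic $\phi_{ap}\in B(G)$ such that $\mathsf m(|\phi-\phi_{ap}|^2)=0$. It satisfies $\|\phi_{ap}\|_{B(G)}\le\|\phi\|_M$.
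\end{theorem}

\begin{proof}
Let $bG$ be the Bohr compactification of $G$. On almost periodic functions, $\mathsf m$ is the Haar integral of $bG$, which gives uniqueness.

Let $\Ki$ be the Hilbert space obtained from $\MA(G)$ and the seminorm $\mathsf m(|\cdot|^2)^{1/2}$. It contains $L^2(bG)$, and $\MA(G)$ acts on it by multiplication. Right translation is a unitary representation $\rho$ on $\Ki$. By (\ref{uniform}), its only invariant vectors are the constants. Suppose that a row $y$ of finitely many vectors in $\Ki$ satisfies $\rho(g)y=y\pi(g)$ for a unitary matrix representation $\pi$. Then the entries of the product $y\,\pi(\cdot)^{-1}$ are invariant and hence constant. Thus every finite-dimensional invariant subspace of $\Ki$ lies in $L^2(bG)$. Let $Q$ be the projection onto $\Ki\ominus L^2(bG)$.

Assume that $\|\phi\|_M\le1$, fix a step distribution $\nu$, and define
\[
  X_l\colon L^2(\nu^l)\to\Ki,\qquad X_lz:=\int z(b)\rho(b)\phi\,d\nu^l(b).
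\]
Let $X_{k,l}\colon L^2(\nu^l)\to L^2(\nu^k)$ have the kernel $\phi(ab)$. Then $X_{k,l}^*X_{k,l}\to X_l^*X_l$ as $k\to\infty$. Let $\eps>0$. By Theorem \ref{main}, for large $k$ and $l$, the operator $X_{k,l}$ is within $\eps$, in Hilbert--Schmidt norm, of an operator of trace norm at most one. By polar decomposition and compactness, the same is true of $X_l$ for large $l$. Consequently,
\begin{equation}\label{two}
  \|Q\phi\|^2=\|QX_l\|_{\HS}^2\le\|QX_l\|+\eps\qquad\text{and}\qquad\sum_{i\le d}s_i(X_l)\le1+\eps\sqrt d
\end{equation}
for all $d$, where the $s_i$ are the singular values.

The operator $X_lX_l^*$ is the average over $\nu^l$ of the $\rho$-conjugates of $\langle\cdot,\phi\rangle\phi$. By the mean ergodic theorem, it converges in Hilbert--Schmidt norm to an operator $Y$ that commutes with $\rho$. The eigenspaces of $Y$ for non-zero eigenvalues are finite-dimensional, so $QYQ=0$. Thus $\|QX_l\|\to0$, and (\ref{two}) gives $Q\phi=0$.

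So $\phi$ coincides in $\Ki$ with some $\psi\in L^2(bG)$. Then $Y=\Psi\Psi^*$, where $\Psi$ is the operator on $L^2(bG)$ with kernel $\psi(ab)$. By (\ref{two}), $\Psi$ has trace norm at most one. By the Peter--Weyl theorem, this trace norm is $\|\psi\|_{A(bG)}$. The function $\phi_{ap}$ on $G$ induced by $\psi$ has the required properties.
\end{proof}

The Cohen--Host theorem (\cite{Hos}) describes the idempotents of $B(G)$ in terms of cosets. It fails for multipliers, as the example in the introduction shows. The failure is, however, confined to null sets.

\begin{corollary}
Let $\nu$ be a step distribution on a finitely generated group $G$, and let $\chi_E\in\MA(G)$. Then there is a union $E'$ of cosets of a subgroup of finite index such that
\[
  \|\chi_{E'}\|_{B(G)}\le\|\chi_E\|_M\qquad\text{and}\qquad\sup_{g\in G}\nu^n\bigl(g(E\mathbin{\triangle}E')\bigr)\to0.
\]
\end{corollary}

\begin{proof}
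By uniqueness, $\phi\mapsto\phi_{ap}$ is multiplicative. So $(\chi_E)_{ap}$ comes from a clopen subset of $bG$, which is a union of cosets of an open subgroup. Let $E'$ be its preimage in $G$, and apply (\ref{uniform}) to $|\chi_E-\chi_{E'}|^2$.
\end{proof}

\begin{corollary}
Let $G$ be a locally compact group. Then $\MA(G)$ has a two-sided invariant mean. Every almost periodic $\phi\in\MA(G)$ belongs to $B(G)$, and $\|\phi\|_{B(G)}=\|\phi\|_M$.
\end{corollary}

\begin{proof}
By Lemma \ref{restrict} and Theorem \ref{meanthm}, each finitely generated subgroup $H$ of $G_d$ yields a mean on $\MA(G)$ that is two-sided invariant under $H$. Any cluster point of these means, as $H$ increases, is invariant under $G$. If $\phi$ is almost periodic, then $\|\phi|_H\|_{B(H)}\le\|\phi\|_M$ for each such $H$ by Theorem \ref{eberlein}. Hence $\|\phi\|_{B(G_d)}\le\|\phi\|_M$. A continuous element of $B(G_d)$ lies in $B(G)$ with the same norm (\cite{Eym}).
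\end{proof}

\section{Amenability of $A_M(G)$}

We use Johnson's description of amenability by approximate diagonals (\cite{Joh}). A Banach algebra $\A$ is \emph{$C$-amenable} if its projective tensor square contains a net $(\boldsymbol d_\iota)_\iota$ of norm at most $C$ with two properties: $x\cdot\boldsymbol d_\iota-\boldsymbol d_\iota\cdot x\to0$ for all $x\in\A$, and the images of the $\boldsymbol d_\iota$ under multiplication form an approximate identity. It is \emph{amenable} if this holds for some $C$.

Let $\Gamma:=\{(g,g^{-1}):g\in G\}$ be the anti-diagonal. By \cite[Proposition 3.2]{Run1}, $G$ is almost abelian if $\chi_\Gamma\in B(G_d\times G_d)$. Forrest and Runde asked whether amenability of $A_M(G)$ puts $\chi_\Gamma$ into $M_{cb}A(G_d\times G_d)$. More is true, because the diagonal of $G\times G$ does not change when both coordinates undergo the same two-sided translation.

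\begin{proposition}\label{antidiag}
Let $G$ be a locally compact group. Let $\A$ be a $C$-amenable closed subalgebra of $\MA(G)$ that separates the points of $G$ and has no common zero. Then $\chi_\Gamma\in B(G_d\times G_d)$, with norm at most $C$.
\end{proposition}

\begin{proof}
View an approximate diagonal $(\boldsymbol d_\iota)_\iota$ as a net of functions on $G\times G$. For $\phi\in\A$, we have $(\phi(g)-\phi(h))\boldsymbol d_\iota(g,h)\to0$ and $\phi(g)\boldsymbol d_\iota(g,g)\to\phi(g)$. Hence $\boldsymbol d_\iota(g,h)\to\delta_{g,h}$ for all $g,h\in G$.

Let $S\subset G$ be finite and symmetric, and let $\eps>0$. Let $H$ be the subgroup of $G_d$ generated by $S$. Choose a step distribution $\nu$ on $H$, take $n$ from Theorem \ref{main}, and put $\mu:=\nu^n$. As $\mu$ has finite support, some $\boldsymbol d=\boldsymbol d_\iota$ satisfies
\[
  |\boldsymbol d(agb,ahb)-\delta_{g,h}|\le\eps\qquad(g,h\in S,\ a,b\in\operatorname{supp}\mu).
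\]
Write $\boldsymbol d=\sum_it_i\,\phi_i\otimes\psi_i$ with $\|\phi_i\|_M,\|\psi_i\|_M\le1$, $t_i\ge0$, and $\sum_it_i\le C+\eps$.

By Lemma \ref{restrict}, Theorem \ref{main} applies to the restrictions of all $\phi_i$ and $\psi_i$ to $H$, with $\alpha=\beta=\mu$. It provides functions $u_{i,a,b}\in B(H)$ such that
\[
  \iint\|u_{i,a,b}\|_{B(H)}^2\,d\mu(a)\,d\mu(b)\le1
\]
and
\[
  \iint|\phi_i(agb)-u_{i,a,b}(g)|^2\,d\mu(a)\,d\mu(b)\le\eps^2\qquad(g\in S).
\]
It also provides functions $v_{i,a,b}$ that do the same for $\psi_i$. Define
\[
  w(g,h):=\sum_it_i\iint u_{i,a,b}(g)\,v_{i,a,b}(h^{-1})\,d\mu(a)\,d\mu(b).
\]
The map $v\mapsto\check v$ is isometric on $B(H)$, so $\|w\|_{B(H\times H)}\le C+\eps$ by the Cauchy--Schwarz inequality. From $|\phi\psi-uv|\le|\phi-u||\psi|+|u||\psi-v|$ and the same inequality, we get
\[
  |w(g,h)-\chi_\Gamma(g,h)|\le\eps+2\eps(C+\eps)\qquad(g,h\in S).
\]
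Extend $w$ by zero to $G\times G$. Letting $S$ increase and $\eps$ decrease, we see that $\chi_\Gamma$ is a pointwise limit of elements of $B(G_d\times G_d)$ whose norms have upper limit at most $C$.
\end{proof}

\begin{theorem}\label{amthm}
For a locally compact group $G$, the following are equivalent:
\begin{items}
\item $G$ is almost abelian;
\item $A_M(G)$ is amenable;
\item some amenable closed subalgebra of $\MA(G)$ separates the points of $G$.
\end{items}
Moreover, for each $C\ge1$, the algebra $A_M(G)$ is $C$-amenable if and only if $A(G)$ is. In particular, $A_M(G)$ is $1$-amenable if and only if $G$ is abelian.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): The group $G$ is amenable, so $A_M(G)=A(G)$ isometrically. This algebra is amenable by \cite[Theorem 2.3]{FR1}.

(ii) $\Longrightarrow$ (iii) is obvious.

(iii) $\Longrightarrow$ (i): Adjoining the constants preserves amenability. By Proposition \ref{antidiag}, $\chi_\Gamma\in B(G_d\times G_d)$, and so $G$ is almost abelian.

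If either $A(G)$ or $A_M(G)$ is amenable, then $G$ is almost abelian, and the two algebras coincide isometrically. The last assertion now follows from \cite[Theorem 3.5]{Run1}, according to which $A(G)$ is $1$-amenable exactly for abelian $G$.
\end{proof}

\begin{remark}
Amenability passes along continuous homomorphisms with dense range. Theorem \ref{amthm} therefore also covers the completion of $A(G)$ in any algebra norm between $\|\cdot\|_M$ and $\|\cdot\|_{A(G)}$. For the $cb$-multiplier norm, this is the statement conjectured in \cite{FR2}.
\end{remark}

\end{document}
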